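\documentclass[preprint]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{problem}{Problem}

\newcommand{\cl}[1]{\overline{#1}}
\newcommand{\es}{\varnothing}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\ph}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\begin{frontmatter}
\title{Right topological groups with Borel left translations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A compact Hausdorff group with continuous right translations and Borel left translations is shown to be a topological group. Thus in the compact case of Ellis's joint continuity theorem, continuity in one of the two variables can be replaced by measurability. Neither metrizability nor admissibility is assumed. The result extends to \v Cech-complete groups that are Lindel\"of, or paracompact of nonmeasurable cardinality, or whose left translations preserve meager sets. We also prove that a compact right topological group is topological if its left translations, its inversion or its multiplication are quasicontinuous. This answers questions of Reznichenko.
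\end{abstract}
\end{frontmatter}

\section{Introduction}

Montgomery \cite{Mont} and Ellis \cite{Ellis57} discovered that separate continuity of the multiplication often forces a group to be topological. Ellis proved this for locally compact groups and Bouziad \cite{Bou1} for all \v Cech-complete groups; see \cite{Rez26} for recent developments.

A group with a topology is \emph{right topological} (right semitopological in \cite{Rez}) if its right translations are continuous. A compact right topological group need not be topological, even if it is metrizable \cite[Example~1]{Rez}. This leads to the following problem.

\begin{problem}
Let $G$ be a compact or, more generally, a \v Cech-complete right topological group. How regular must the left translations be for $G$ to be a topological group?
\end{problem}

Call $G$ \emph{admissible} if the left translations by the elements of a dense set are continuous. A regular right topological group $G$ is known to be topological in each of the following cases.
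\begin{itemize}
\item[$(K_1)$] $G$ is Baire, separable and metrizable, and the left translations have the Baire property (Solecki and Srivastava \cite{SS}; see \cite{FHW} for nonseparable metrizable groups).
\item[$(K_2)$] The left translations are feebly continuous, and either the developability number of $G$ is less than its Nov\'ak number \cite{CDP} or, more generally, $G$ is $\Delta_s$-nonmeager \cite[Section~9]{Rez}.
\item[$(K_3)$] The left translations are quasicontinuous, $G$ is $\Delta$-nonmeager, and $G$ has a dense $\widetilde W$-subspace \cite[Section~9]{Rez}.
\item[$(K_4)$] $G$ is compact and admissible, and is metrizable \cite{Nam} or has countable $\pi$-character \cite{Rez,Rez22}.
\item[$(K_5)$] $G$ is compact and admissible, and either the left translations are fragmented (Glasner and Megrelishvili \cite{GM}) or the multiplication is feebly continuous (Moors \cite{Moors}).
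\end{itemize}
Every one of these results needs either a countability-type condition on the space or a dense set of continuous left translations. Reznichenko \cite[Problems~2 and~3]{Rez} asked which weak continuity conditions suffice without such hypotheses, in particular for compact groups.

We prove that an arbitrary compact Hausdorff right topological group is topological in each of the following cases:
\begin{itemize}
\item[$(G_1)$] the left translations are Borel maps;
\item[$(G_2)$] the inversion is a Borel map;
\item[$(G_3)$] the left translations are quasicontinuous;
\item[$(G_4)$] the inversion is feebly continuous;
\item[$(G_5)$] the multiplication is quasicontinuous.
\end{itemize}
The last three statements answer the corresponding parts of Reznichenko's problems. The principal result is $(G_1)$. Its general form, Theorem~\ref{t:main}, concerns \v Cech-complete groups and needs only the restricted Baire property in place of Borel measurability. It contains the Polish case of $(K_1)$ and the Glasner--Megrelishvili theorem. It also extends the theorems of Ellis and Bouziad quoted above, which are used in its proof.

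The main difficulty does not occur for metrizable groups. A left translation can move every point and yet change each continuous function only on a meager set (Examples~\ref{e:one} and~\ref{e:cc}). The elements with this property form a normal subgroup $N$. In Section~\ref{s:cat} we show that $G$ is topological as soon as $N$ is trivial. Section~\ref{s:ext} proves that $N$ is trivial for extensions of a topological group by a compact one. In Section~\ref{s:comp} an idempotent argument yields a nontrivial unitary representation of every nontrivial compact group of our kind, and this reduces the compact case to extensions. In Section~\ref{s:cech} the compact theorem is applied to the closure of $N$. Conditions $(G_3)$--$(G_5)$ are treated in Section~\ref{s:quasi}.

The auxiliary topology in Proposition~\ref{p:rep} is modelled on the $\tau$-topology of Furstenberg and Ellis. For tame flows the $\tau$-topology is known to be Hausdorff; see \cite{BZ}, and \cite{HK} for the history. Our left translations are not known in advance to be continuous, so we argue directly. We also use the classical arguments of Pettis and Mycielski (see \cite{Kech}).

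\section{Definitions and notation}\label{s:def}

All spaces are Tychonoff. The identity of a group is $e$, and $\la_a(y)=ay$, $\rho_a(y)=ya$. A \emph{representation} is a continuous homomorphism into a unitary group $U(d)$, $d<\infty$. Matrices carry the operator norm. A cardinal is \emph{nonmeasurable} if every $\sigma$-complete ultrafilter on it is principal.

For subsets of a space, $A\lesssim B$ means that $A\setminus B$ is meager, and $A\approx B$ means $A\lesssim B\lesssim A$. We abbreviate ``Baire property'' to BP. A set $A$ has the \emph{restricted} BP if $A\cap C$ has the BP in $C$ for every closed set $C$. A function has the (restricted) BP if the preimages of open sets do. Borel functions have the restricted BP. If $W$ is open, $A$ has the BP and $W\cap A$ is nonmeager, then $W'\lesssim A$ for some nonempty open $W'\subset W$.

We consider three conditions on a right topological group $G$:
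\begin{itemize}
\item[$(B)$] $\ph\circ\la_a$ has the BP for all $a\in G$ and all continuous $\ph:G\to\mathbb R$;
\item[$(B_r)$] all these functions have the restricted BP;
\item[$(M)$] $aE$ is meager for all $a\in G$ and all meager $E\subset G$.
\end{itemize}
Condition $(B)$ says that left translates of cozero sets have the BP. Condition $(B_r)$ passes to compact subgroups, since continuous functions extend from compact sets.

The following known theorems will be used.
\begin{itemize}
\item[(T1)] If $A$ has meager intersection with every member of a family of open sets, then it has meager intersection with their union (Banach; see \cite{Ox}).
\item[(T2)] A \v Cech-complete group with separately continuous multiplication is a topological group \cite{Ellis57,Bou1}. A separately continuous action of a compact topological group on a \v Cech-complete space is continuous \cite{Bou2}.
\item[(T3)] A compact right topological semigroup contains an idempotent \cite{Ellis58}. Hence a nonempty compact subsemigroup $T$ of a right topological group is a subgroup: for $x\in T$ the compact semigroup $Tx$ contains $e$.
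\item[(T4)] Compact topological groups are dyadic \cite[Section~4.1]{AT}. A dyadic space of weight at most $2^\om$ is separable, and a dyadic space of countable tightness is metrizable \cite[3.12.12]{Eng}.
\item[(T5)] Let $A$ be a countable uniformly bounded set of continuous real functions on a compact space. Then the pointwise closure of $A$ is Fr\'echet--Urysohn, unless there are $f_n\in A$ and $\alpha<\beta$ such that
\[
\bigcap_{n\in I}\{f_n\le\alpha\}\cap\bigcap_{n\in J}\{f_n\ge\beta\}\ne\es
\]
for all disjoint finite $I,J\subset\om$ \cite{Ros,BFT}. (The diagonal product of $A$ reduces this to the usual metrizable case.)
\end{itemize}

\subsection{Fusion}
For a \v Cech-complete space $X$, fix open sets $X_0\supset X_1\supset\cdots$ in $\beta X$ with intersection $X$. A subset of $X$ is \emph{$n$-small} if its closure in $\beta X$ lies in $X_n$. The $n$-small cozero sets cover $X$. If $C_0\supset C_1\supset\cdots$ are nonempty closed sets and $C_n$ is $n$-small, then $\bigcap_nC_n$ is nonempty and compact, and each of its neighborhoods contains some $C_n$.

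We shall often choose nonempty open sets $W_s$, $s\in2^{<\om}$, level by level, with $W_{s0}$ and $W_{s1}$ disjoint subsets of $W_s$. At each step we shall be free to shrink the proposed sets, and after level $n$ is chosen a meager set $E_n$ will be specified. Write $E_n=\bigcup_mE_{nm}$ with $E_{nm}$ nowhere dense. Shrink the sets of level $n$ so that they are $n$-small, their closures lie in the proposed sets, and they miss $E_{km}$ for $k,m<n$. Then
\[
P=\bigcap_n\bigcup_{s\in2^n}W_s
\]
is compact and misses every $E_n$. The map $p:P\to2^\om$ which assigns to a point its branch is continuous and onto. We call this procedure \emph{fusion}. Without branching it gives a nonempty compact set $F=\bigcap_nW_n=\bigcap_n\cl{W_n}$ that misses every $E_n$.

\subsection{Auxiliary lemmas}
The first three lemmas are variants of standard facts.

\begin{lemma}\label{l:perf}
Let $p:X\to Y$ be a perfect surjection and $A\subset Y$.
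\begin{itemize}
\item[\rm(1)] If $p^{-1}(A)$ has the restricted BP, then so does $A$.
\item[\rm(2)] If $p$ is open, then $A$ is meager if and only if $p^{-1}(A)$ is meager.
\end{itemize}
\end{lemma}
\begin{proof}
(1) Every closed $Y'\subset Y$ is the image of a closed $X'\subset X$ on which $p$ is irreducible. For $V$ open in $X'$, the open set $Y'\setminus p(X'\setminus V)$ is a dense subset of $p(V)$. It follows that $p|_{X'}$ takes nowhere dense sets to nowhere dense sets, and sets with the BP to sets with the BP. Apply this to $X'\cap p^{-1}(A)$.

(2) Preimages of meager sets under open continuous maps are meager. Conversely, let $p^{-1}(A)$ miss $\bigcap_nD_n$, where the $D_n$ are open and dense. Put $\mathcal W_0=\{X\}$. Let $\mathcal W_{n+1}$ be a maximal family of nonempty open sets with pairwise disjoint images, each having its closure in $D_n\cap W$ for some $W\in\mathcal W_n$. By induction, $p(\bigcup\mathcal W_n)$ is open and dense. If $y$ lies in all these sets, then the members $W_n\in\mathcal W_n$ with $y\in p(W_n)$ satisfy $\cl{W_{n+1}}\subset D_n\cap W_n$. So the compact set $p^{-1}(y)$ meets $\bigcap_nD_n$, and $y\notin A$.
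\end{proof}

\begin{lemma}\label{l:ind}
\leavevmode
\begin{itemize}
\item[\rm(1)] Let $P$ be compact, $p:P\to2^\om$ a continuous surjection, and $\alpha<\beta$. Let $f_n:P\to\mathbb R$ satisfy $f_n(y)\le\alpha$ if $p(y)(n)=0$ and $f_n(y)\ge\beta$ if $p(y)(n)=1$. Then no pointwise cluster point of $(f_n)$ has the restricted BP.
\item[\rm(2)] If $A$ is as in {\rm(T5)} and all functions in its pointwise closure have the restricted BP, then this closure is Fr\'echet--Urysohn.
\end{itemize}
\end{lemma}
\begin{proof}
(1) A cluster point $f$ is the limit of $(f_n)$ along a free ultrafilter $\mathcal U\subset2^\om$, and then $\{f\ge\beta\}=p^{-1}(\mathcal U)$. A free ultrafilter does not have the BP, so Lemma~\ref{l:perf}(1) applies.

(2) Otherwise take $(f_n)$ from (T5) and apply (1) to the compact set $P=\bigcap_n(\{f_n\le\alpha\}\cup\{f_n\ge\beta\})$.
\end{proof}

\begin{lemma}\label{l:pettis}
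Let $H$ be a Baire right topological group. Every homomorphism $\chi:H\to U(d)$ with the BP is continuous.
\end{lemma}
\begin{proof}
Let $\ep>0$. There are a set $D\subset U(d)$ of diameter less than $\ep$ and a nonempty open $W\lesssim\chi^{-1}(D)$. After a right translation, $e\in W$. For $x\in W$ the open set $W\cap Wx^{-1}$ contains $e$, so it contains a point $y$ with $\chi(y),\chi(yx)\in D$. Hence $\|\chi(x)-I\|<\ep$. Thus $\chi$ is continuous at $e$, and therefore everywhere.
\end{proof}

\begin{lemma}\label{l:conj}
Let $G$ satisfy $(B_r)$, let $H$ be a compact normal subgroup, and let $y\in G$.
\begin{itemize}
\item[\rm(1)] If $\chi$ is a representation of $H$, then so is $\chi_y:h\mapsto\chi(y^{-1}hy)$.
\item[\rm(2)] If $A\subset H$ is nonmeager in every nonempty open subset of $H$, then $yAy^{-1}$ is dense in $H$.
\end{itemize}
\end{lemma}
\begin{proof}
For continuous $\psi:H\to\mathbb R$ and any $z\in G$, the function $h\mapsto\psi(zhz^{-1})$ has the BP on $H$. Indeed, it is the restriction of $\ph\circ\rho_{z^{-1}}\circ\la_z$, where $\ph$ is a continuous extension of $\psi$. So (1) follows from Lemma~\ref{l:pettis}. If $U$ is a nonempty cozero subset of $H$, then $y^{-1}Uy$ has the BP in $H$. Finitely many right translates of $U$ cover $H$, so the same is true of $y^{-1}Uy$. Hence $y^{-1}Uy$ is nonmeager and meets $A$.
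\end{proof}

\begin{lemma}\label{l:stab}
If $F$ is a nonempty compact subset of a right topological group $G$, then $\{x\in G:xF\subset F\}$ is a compact subgroup.
\end{lemma}
\begin{proof}
This set is a subsemigroup containing $e$, and it equals $\bigcap_{y\in F}Fy^{-1}$. Apply (T3).
\end{proof}

\section{Left translations modulo meager sets}\label{s:cat}

In this section $G$ is a \v Cech-complete right topological group satisfying $(B)$. For open $W,U\subset G$ and $a\in G$ put
\begin{align*}
O(W,U)&=\{x\in G: W\cap x^{-1}U\text{ is nonmeager}\},\\
R_a&=\{(y,z)\in G^2: a\in O(W,U)\text{ for all open }W\ni y,\ U\ni z\}.
\end{align*}
The set $R_a$ is closed. Since $O(Wg,Ug)=O(W,U)$, it is invariant under the maps $(y,z)\mapsto(yg,zg)$. Hence $R_a$ is the union of the graphs of those $\la_b$ for which $(e,b)\in R_a$. Directly from the definition, for open $W$ and $U$,
\begin{equation}\label{eq:ess}
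W\lesssim a^{-1}U\quad\Longrightarrow\quad R_a\cap(W\times G)\subset W\times\cl U.
\end{equation}

\begin{proposition}\label{p:ess}
Condition $(M)$ is equivalent to the following one:
\begin{itemize}
\item[$(S)$] for all $a\in G$, $n\in\om$ and nonempty open $W$ there is an $n$-small cozero set $U$ with $a\in O(W,U)$.
\end{itemize}
If these conditions hold and $a\in G$, then $R_a\ne\es$. Moreover, there are open sets $W_n$ with a common point and decreasing closed $n$-small sets $C_n$ such that $R_a\cap(W_n\times G)\subset W_n\times C_n$.
\end{proposition}
\begin{proof}
Assume $(M)$. Then $aW$ is nonmeager, so by (T1) the set $aW\cap U$ is nonmeager for some $n$-small cozero set $U$. By $(M)$ again, $a\in O(W,U)$.

Assume $(S)$. Choose recursively $n$-small cozero sets $U_n$ and nonempty $n$-small open sets $W_n$ with $\cl{W_{n+1}}\subset W_n\lesssim a^{-1}U_n$. Put $C_n=\cl{U_0\cap\dots\cap U_n}$. Since $W_n\lesssim a^{-1}(U_0\cap\dots\cap U_n)$, the set $C_n$ is nonempty, and \eqref{eq:ess} gives the last assertion. If $R_a$ were empty, the compact set $\bigcap_n\cl{W_n}\times\bigcap_nC_n$ would have a neighborhood $\Omega$, a finite union of open rectangles, for which $\{y:(y,ay)\in\Omega\}$ is meager. But $\Omega$ contains some $W_n\times C_n$, and $W_n\lesssim a^{-1}C_n$. So $R_a\ne\es$ for all $a$.

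To deduce $(M)$, let $Z$ be closed and nowhere dense and let $W$ be nonempty and open. Take $b$ with $(e,b)\in R_a$. The set $R_{b^{-1}}$ contains the graph of a left translation, so it meets $G\times W$. Hence $bW$ is nonmeager, and $by\notin Z$ for some $y\in W$. Let $U$ be a cozero neighborhood of $by$ that misses $Z$. As $(y,by)\in R_a$, there is a nonempty open $W'\subset W$ with $W'\lesssim a^{-1}U$. Then $W'\cap a^{-1}Z$ is meager. By (T1), $a^{-1}Z$ is meager.
\end{proof}

\begin{proposition}\label{p:M}
Condition $(M)$ holds if $G$ is Lindel\"of. It also holds if $G$ is paracompact, has nonmeasurable cardinality and satisfies $(B_r)$.
\end{proposition}
\begin{proof}
In the first case countably many $n$-small cozero sets cover $G$, which gives $(S)$.

In the second case $G$ has a $\sigma$-discrete cover by $n$-small cozero sets. Suppose that $(S)$ fails for $a$, $n$, $W$. For a discrete family $(U_i)_{i\in I}$ of cozero sets and $J\subset I$, the set $U_J=\bigcup_{i\in J}U_i$ is a cozero set. So there are such a family and a nonempty open $W_\es\subset W$ for which $W_\es\lesssim a^{-1}U_I$ while every $W\cap a^{-1}U_i$ is meager.

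Put $J_\es=I$, and suppose that $W_s\lesssim a^{-1}U_{J_s}$. The sets $J\subset J_s$ with $W_s\cap a^{-1}U_J$ meager form a proper $\sigma$-ideal that contains the singletons. It is not maximal, because $|I|$ is nonmeasurable. So $J_s$ splits into two sets $J_{s0},J_{s1}$ outside this ideal, and we can choose nonempty open $W_{sj}\subset W_s$ with $W_{sj}\lesssim a^{-1}U_{J_{sj}}$. Fusion gives $p:P\to2^\om$ with $a(P\cap W_s)\subset U_{J_s}$ for all $s$.

For $y\in P$, the index $i$ with $ay\in U_i$ determines $p(y)$. Hence for every $A\subset2^\om$ we have $p^{-1}(A)=P\cap a^{-1}U_J$ for some $J\subset I$. By $(B_r)$ and Lemma~\ref{l:perf}(1), every subset of $2^\om$ has the BP, which is false.
\end{proof}

Now assume $(M)$ as well. Then $a^{-1}U$ has the BP for every open $U$. Indeed, write $U$ as a union of cozero sets $U_i$, choose open $V_i\approx a^{-1}U_i$, and put $V=\bigcup_iV_i$. By (T1) and $(M)$, we have $V\lesssim a^{-1}U$ and $U\lesssim aV$, so $V\approx a^{-1}U$.

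Thus $G$ acts by left translations on the Boolean algebra of sets with the BP modulo meager sets. The kernel of this action is the normal subgroup
\[
N=N(G)=\{a\in G: aU\approx U\text{ for all open }U\}.
\]
By the preceding argument it suffices to test cozero sets $U$. Therefore
\begin{equation}\label{eq:N}
a\in N\iff\text{for each continuous $\ph$, the set }\{y:\ph(ay)\ne\ph(y)\}\text{ is meager}.
\end{equation}

\begin{proposition}\label{p:N}
Let $G$ satisfy $(B)$ and $(M)$.
\begin{itemize}
\item[\rm(1)] If $(e,b)\in R_a$, then $b\in Na$.
\item[\rm(2)] If $N=\{e\}$, then $G$ is a topological group.
\end{itemize}
\end{proposition}
\begin{proof}
(1) Let $U$ be open and take an open $V\approx a^{-1}U$. By \eqref{eq:ess}, $bV\subset\cl U$, so $ba^{-1}U\lesssim U$. The same holds for $G\setminus\cl U$. Hence $ba^{-1}U\approx U$.

(2) Since $R_a\ne\es$, (1) shows that $R_a$ is the graph of $\la_a$. So this graph is closed, and $aW_n\subset C_n$ for the sets from Proposition~\ref{p:ess}. Let $y_i\to y\in\bigcap_nW_n$. All cluster points of the net $(ay_i)$ in $\beta G$ lie in $\bigcap_nC_n\subset G$, so they all equal $ay$. Thus $\la_a$ is continuous at $y$. It commutes with the right translations, so it is continuous everywhere. Apply (T2).
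\end{proof}

\section{Extensions of topological groups}\label{s:ext}

\begin{proposition}\label{p:ext}
Let $G$ be a \v Cech-complete right topological group satisfying $(B_r)$ and $(M)$. Let $\pi$ be an open perfect homomorphism of $G$ onto a topological group $K$. If $L=\ker\pi$ is a topological group, then so is $G$.
\end{proposition}
\begin{proof}
By Proposition~\ref{p:N} it suffices to show that $N=\{e\}$. If $a\notin L$, then $a\pi^{-1}(V)\cap\pi^{-1}(V)=\es$ for a small neighborhood $V$ of the identity of $K$. So $N\subset L$. Suppose that $a_0\in N\setminus\{e\}$, and choose an irreducible representation $\chi:L\to U(d)$ with $\chi(a_0)\ne I$.

\emph{Step 1: the conjugates $\chi_y$ depend measurably on $y$.}
The topology of $L$ is determined by its representations, so by Lemma~\ref{l:conj} conjugation by any $y\in G$ is continuous on $L$. Since $yc=(ycy^{-1})y$, the action $G\times L\to G$, $(y,c)\mapsto yc$, is separately continuous. By (T2) it is continuous. Extend $\chi$ to a continuous matrix function $\ph$ on $G$ and put
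\[
\Phi(y)=\int_L\ph(yc)\chi(c)^{-1}\,dc,
\]
where $dc$ is the normalized Haar measure. Then $\Phi$ is continuous, $\Phi(e)=I$, and $\Phi(yc)=\Phi(y)\chi(c)$ for $c\in L$. The set $\Omega$ on which $\Phi$ is invertible is an open neighborhood of $e$ and a union of cosets of $L$. Since $ay=y(y^{-1}ay)$, we have
\begin{equation}\label{eq:chi}
\chi_y(a)=\Phi(y)^{-1}\Phi(ay)\qquad(y\in\Omega,\ a\in L).
\end{equation}

\emph{Step 2: a compact set of inequivalent conjugates.}
Let $\Sigma$ be the set of all $g\in G$ for which $\chi_g$ is equivalent to $\chi$. It is a union of cosets of $L$, and $\chi_y$ is equivalent to $\chi_z$ if and only if $y^{-1}z\in\Sigma$. For $y\in\Sigma$ we have $\chi_y(a_0)\ne I$. By \eqref{eq:N} and \eqref{eq:chi}, $\Sigma\cap\Omega$ is meager. In particular, $G$ has no isolated points. By Lemma~\ref{l:perf}(2), $E=\pi(\Sigma\cap\Omega)$ is meager in $K$.

The map $(y,z)\mapsto\pi(y)^{-1}\pi(z)$ from $G^2$ to $K$ is continuous and open. So the preimage of $E$ is covered by an increasing sequence of closed nowhere dense sets $Z_n\subset G^2$. Also, there is a nonempty open $W_\es\subset\Omega$ with $W_\es^{-1}W_\es\subset\Omega$. Perform fusion inside $W_\es$, arranging that $(W_s\times W_t)\cap Z_n=\es$ for distinct $s,t\in2^n$. We obtain $p:P\to2^\om$ such that $\chi_y$ and $\chi_z$ are inequivalent whenever $p(y)\ne p(z)$. Passing to a closed subset of $P$, we may assume that $p$ is irreducible. Let $P_0\subset P$ contain exactly one point of each fiber of $p$.

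\emph{Step 3: the contradiction.}
For $a\in L$ and $y\in P$ put $f_a(y)=\operatorname{Re}\tr\chi_y(a)$. This is continuous in $a$ and bounded by $d$. By \eqref{eq:chi}, each $f_a$ has the restricted BP on $P$.

The image $L'$ of $L$ under $a\mapsto(\chi_y(a))_{y\in P_0}$ is a compact topological group of weight at most $2^\om$. By (T4), some countable $S\subset L$ has dense image in $L'$. There is a dense $G_\delta$-set $D\subset P$ such that $f_a|_D$ is continuous for all $a\in S$. As $p$ is irreducible, $p(P\setminus D)$ is meager, so it misses a Cantor set $Q\subset2^\om$. The set $C=p^{-1}(Q)\subset D$ is compact, and $Y=C\cap P_0$ is uncountable.

The pointwise closure of $\{f_a|_C:a\in S\}$ is $\{f_a|_C:a\in\cl S\}$. By Lemma~\ref{l:ind}(2) this compact space is Fr\'echet--Urysohn. Since $\cl S$ maps onto $L'$, restriction to $Y$ maps this space onto
\[
X=\{f_a|_Y:a\in L\}\subset\mathbb R^Y.
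\]
Continuous maps of compact spaces do not raise tightness, so $X$ has countable tightness. It is also dyadic, being an image of $L$. By (T4), $X$ is metrizable.

The functions $u_y=\operatorname{Re}\tr\chi_y$, $y\in Y$, factor through $X$, so they lie in a separable subspace of $C(L)$. On the other hand, the orthogonality relations give $\|u_y\|_2^2\ge1/2$, and $u_y\perp u_z$ in $L^2(L)$ unless $\chi_z$ is equivalent to $\chi_y$ or to its complex conjugate. So uncountably many of the $u_y$ are pairwise orthogonal. This is a contradiction.
\end{proof}

\section{Compact groups}\label{s:comp}

In this section $G$ is a compact right topological group satisfying $(B_r)$. By Proposition~\ref{p:M} it satisfies $(M)$.

\begin{lemma}\label{l:ip}
If $G\ne\{e\}$, then $W\cap O(W,W)=\es$ for some nonempty open set $W$.
\end{lemma}
\begin{proof}
Suppose not. Start with a nonempty open set $W_0$ that does not contain $e$. Given $W_n$, choose $x_n\in W_n\cap O(W_n,W_n)$ and a nonempty open $W_{n+1}\subset W_n$ with $W_{n+1}\lesssim x_n^{-1}W_n$. By fusion, we may assume that $F=\bigcap_nW_n=\bigcap_n\cl{W_n}$ satisfies $x_nF\subset W_n$ for all $n$.

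Let $x$ be a cluster point of $(x_n)$. Then $x\in F$. For $y\in F$, the point $xy$ is a cluster point of $(x_ny)$, so $xy\in F$. Thus $xF\subset F$, and Lemma~\ref{l:stab} gives $x^{-1}F\subset F$. But then $e=x^{-1}x\in F\subset W_0$.
\end{proof}

\begin{proposition}\label{p:rep}
If $G\ne\{e\}$, then $G$ has a nontrivial representation.
\end{proposition}
\begin{proof}
Let $K=G/N$ as an abstract group, and let $\theta:G\to K$ be the natural map. The sets $O(W,U)$ are unions of cosets of $N$. Give $K$ the topology that has their images as a subbase. If $W'\approx h^{-1}W$ and $U'\approx gU$ are open, then $gO(W,U)h=O(W',U')$. So the multiplication of $K$ is separately continuous. We do not claim that $\theta$ is continuous.

\emph{Step 1: $K$ is compact.}
Let $\mathcal V$ be an ultrafilter on $G$. Let $R$ be the set of pairs $(y,z)$ such that $O(W,U)\in\mathcal V$ for all open $W\ni y$ and $U\ni z$. If finitely many open rectangles $W_i\times U_i$ cover $G^2$, then the sets $O(W_i,U_i)$ cover $G$, so one of them is in $\mathcal V$. By compactness, $R\ne\es$. Since $R$ is invariant under right translations, it contains the graph of some $\la_a$. If $a\in O(W,U)$, then $W\times U$ meets this graph, so $O(W,U)\in\mathcal V$. Hence $\theta(\mathcal V)$ converges to $\theta(a)$.

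\emph{Step 2: $K$ is Hausdorff.}
Otherwise there is $g\notin N$ such that $\theta(e)$ and $\theta(g)$ have no disjoint neighborhoods. By \eqref{eq:N}, there are a continuous function $\ph$, numbers $\alpha<\beta$ and a nonempty open set $W_\es$ such that
\[
W_\es\subset U_0=\{\ph<\alpha\},\qquad W_\es\lesssim g^{-1}U_1,\quad\text{where }U_1=\{\ph>\beta\}.
\]
Suppose that the sets $W_s\subset W_\es$, $s\in2^n$, have been chosen. Then
\[
e\in\bigcap_{s\in2^n}O(W_s,U_0),\qquad g\in\bigcap_{s\in2^n}O(W_s,U_1),
\]
so some $x_n$ lies in both intersections. Choose nonempty open $W_{sj}\subset W_s$ with $W_{sj}\lesssim x_n^{-1}U_j$ for $j=0,1$. Fusion gives $p:P\to2^\om$ with $x_ny\in U_{p(y)(n)}$ for all $y\in P$ and all $n$. If $x$ is a cluster point of $(x_n)$, then $\ph\circ\la_x$ is a pointwise cluster point of $(\ph\circ\la_{x_n})$. By Lemma~\ref{l:ind}(1), this contradicts $(B_r)$.

By (T2), $K$ is a compact topological group.

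\emph{Step 3: a continuous quotient of $\theta$.}
Let $\Gamma\subset G\times K$ be the closure of the graph of $\theta$, and put $K_0=\{k:(e,k)\in\Gamma\}$. The set $\Gamma$ is invariant under right multiplication by the pairs $(g,\theta(g))$, so
\[
\Gamma=\{(g,k\theta(g)):g\in G,\ k\in K_0\}.
\]
For $k,k'\in K_0$, take a net $g_i\to e$ with $\theta(g_i)\to k'$. Then $(g_i,k\theta(g_i))\to(e,kk')$, so $kk'\in K_0$. Hence $K_0$ is a closed subgroup of $K$.

If $K_0=K$, then $\theta(W)$ is dense in $K$ for every nonempty open $W$, and so $W$ meets $O(W,W)$. This is excluded by Lemma~\ref{l:ip}. Thus $K_0\ne K$. By the Peter--Weyl theorem, there are a nontrivial irreducible representation $\sigma:K\to U(d)$ and a row vector $v\ne0$ with $v\sigma(k)=v$ for all $k\in K_0$.

Put $\chi=\sigma\circ\theta$. The graph of $g\mapsto v\chi(g)$ is a continuous image of $\Gamma$, so it is compact, and this map is continuous. By $(B)$, the map $y\mapsto v\chi(a)\chi(y)$ has the BP for every $a\in G$. The vectors $v\chi(a)$ span $\mathbb C^d$, so $\chi$ has the BP. By Lemma~\ref{l:pettis}, $\chi$ is continuous.
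\end{proof}

\begin{lemma}\label{l:unif}
Let $\pi$ be a continuous homomorphism of $G$ onto a topological group $K$, and let $H=\ker\pi$. Let $\chi$ be a representation of $H$, and let $\ph$ be a continuous matrix function on $G$ extending $\chi$. Then for every $\ep>0$ there is a neighborhood $V$ of the identity of $K$ such that
\[
\|\ph(yc)-\ph(y)\chi(c)\|\le2\ep\qquad\text{for all }y\in\pi^{-1}(V)\text{ and }c\in H.
\]
\end{lemma}
\begin{proof}
The map $\pi$ is closed. It is also open, because $\pi^{-1}\pi(W)=WH$. Denote the left-hand side of the inequality by $\delta(y,c)$. For fixed $c$ it is continuous in $y$ and vanishes on $H$. Moreover,
\begin{equation}\label{eq:sub}
\delta(y,cc')\le\delta(y,c)+\delta(yc,c').
\end{equation}
Suppose that the lemma fails. Then the identity of $K$ lies in the closure of the open set
\[
\Omega=\{\pi(y):\delta(y,c)>2\ep\text{ for some }c\in H\}.
\]
Some sequence $k_n\in\Omega$ converges to $e$. To see this, use (T4) to map a Cantor cube onto $K$ by a continuous map $f$, and take $t\in\cl{f^{-1}(\Omega)}$ with $f(t)=e$. Some countable union of basic clopen sets is a dense subset of $f^{-1}(\Omega)$. It depends on countably many coordinates, so it contains a sequence converging to $t$.

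Let $A_m$ be the set of those $c\in H$ for which $\delta(y,c)\le\ep$ whenever $\pi(y)=k_n$ and $n\ge m$. These sets increase, and they cover $H$ because $\pi$ is closed. By (T1), some $A_m$ is nonmeager in every nonempty open subset of a nonempty open set $W\subset H$. Choose $c_1,\dots,c_r\in H$ with $H=\bigcup_jWc_j$, and then $n\ge m$ with $c_1,\dots,c_r\in A_n$. The set $A=\bigcup_jA_mc_j$ is nonmeager in every nonempty open subset of $H$.

Let $\pi(y)=k_n$. By \eqref{eq:sub}, $\delta(y,c)\le2\ep$ for all $c\in A$. By Lemma~\ref{l:conj}, the function
\[
h\mapsto\delta(y,y^{-1}hy)=\|\ph(hy)-\ph(y)\chi_y(h)\|
\]
is continuous on $H$, and it is at most $2\ep$ on the dense set $yAy^{-1}$. So $\delta(y,c)\le2\ep$ for all $c\in H$. This contradicts $k_n\in\Omega$.
\end{proof}

\begin{theorem}\label{t:comp}
A compact right topological group satisfying $(B_r)$ is a topological group.
\end{theorem}
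\begin{proof}
The diagonal product of all representations of $G$ is a continuous homomorphism $\pi$ of $G$ onto a compact topological group $K$. It suffices to show that $H=\ker\pi$ is trivial. Suppose not, and let $H'$ be the intersection of the kernels of all representations of $H$. Proposition~\ref{p:rep}, applied to $H$, gives $H'\ne H$. By Lemma~\ref{l:conj}(1), $H'$ is normal in $G$.

We claim that the relation $\{(y,yc):y\in G,\ c\in H'\}$ is closed. Let $y_i\to y$ and $y_ic_i\to z$, where $c_i\in H'$. Multiplying on the right by $y^{-1}$ and using the normality of $H'$, we may assume that $y=e$. Then $z\in H$. For $\chi$ and $\ph$ as in Lemma~\ref{l:unif}, we get $\|\ph(y_ic_i)-\ph(y_i)\|\to0$. Hence $\chi(z)=\ph(z)=\ph(e)=I$. As $\chi$ is arbitrary, $z\in H'$, which proves the claim.

So $G/H'$ is a compact Hausdorff right topological group. It satisfies $(B_r)$ by Lemma~\ref{l:perf}(1), and $(M)$ by Proposition~\ref{p:M}. The homomorphism $G/H'\to K$ is open and perfect. Its kernel $H/H'$ is compact and has a separating family of representations, so it is a topological group. By Proposition~\ref{p:ext}, $G/H'$ is a compact topological group. Its representations separate points, whence $H\subset H'$. This is a contradiction.
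\end{proof}

\section{\v Cech-complete groups}\label{s:cech}

In this section $G$ is a \v Cech-complete right topological group satisfying $(B_r)$ and $(M)$, and $L$ is the closure of $N=N(G)$ in $G$.

\begin{lemma}\label{l:count}
Every countable $S\subset N$ lies in a compact subgroup of $G$ which is a topological group, and $\cl S\subset N$. In particular, $N$ is countably compact.
\end{lemma}
\begin{proof}
Perform fusion without branching, with $E_n=\bigcup_{s\in S}(W_n\setminus s^{-1}W_n)$. This gives a nonempty compact set $F$ with $SF\subset F$. Now apply Lemma~\ref{l:stab} and Theorem~\ref{t:comp}. Next, let $\ph$ be continuous. For all $y$ outside a meager set, $\ph(sy)=\ph(y)$ holds for all $s\in S$, and hence for all $s\in\cl S$. By \eqref{eq:N}, $\cl S\subset N$.
\end{proof}

\begin{proposition}\label{p:L}
The set $L$ is a compact normal subgroup of $G$.
\end{proposition}
\begin{proof}
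\emph{Step 1: $L$ is compact.}
Let $X$ be the closure of $N$ in $\beta G$. We show that $X\subset G$. Each $\rho_c$ extends to a homeomorphism $z\mapsto zc$ of $\beta G$. Choose a continuous $\ph\ge0$ on $\beta G$ with $e\in\ph^{-1}(0)\subset G$. For $c\in N$ define $\ph_c\in C(X)$ by $\ph_c(z)=\ph(zc)$.

The family $\{\ph_c:c\in N\}$ is totally bounded. Otherwise there are $\ep>0$ and $c_n,x_{mn}\in N$ with $|\ph(x_{mn}c_m)-\ph(x_{mn}c_n)|>\ep$ for $m\ne n$. This is impossible, since all these elements lie in one compact topological group.

Let $z\in X$. By equicontinuity there are $x_n\in N$ with $|\ph_c(z)-\ph_c(x_n)|<2^{-n}$ for all $c\in N$. For $c_n=x_n^{-1}$ we get $\ph_{c_n}(z)<2^{-n}$. Pass to a subsequence for which $(\ph_{c_n})$ converges uniformly, and let $c\in N$ be a cluster point of this subsequence. For each $x\in N$, the elements $x$, $c$ and all $c_n$ lie in a compact topological group, so $\ph_c(x)=\lim_n\ph_{c_n}(x)$. Hence $\ph_c$ is the uniform limit, and $\ph(zc)=0$. Thus $zc\in G$, and so $z\in G$.

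\emph{Step 2: $L$ is a subgroup.}
Right translations are continuous, so $LN\subset L$. For $x\in L$ we then have $Nx=xN\subset L$, whence $Lx\subset L$. Apply (T3).

\emph{Step 3: $L$ is normal.}
In this step category refers to the space $L$. Being dense and countably compact, $N$ meets every nonempty $G_\delta$-subset of $L$. So it meets every nonmeager subset with the BP, and in particular it is nonmeager.

Fix $y\in G$. Let $R$ be the set of all $(c,z)\in L\times G$ such that $W\cap y^{-1}U$ is nonmeager for all open neighborhoods $W$ of $c$ in $L$ and $U$ of $z$ in $G$. It is invariant under $(c,z)\mapsto(cl,zl)$ for $l\in L$. Note that $yN=Ny\subset Ly$.

If a cozero set $U$ misses $Ly$, then $L\cap y^{-1}U$ has the BP and misses $N$, so it is meager. Hence $R\subset L\times Ly$. If $R$ were empty, finitely many rectangles $W\times U$ with $W\cap y^{-1}U$ meager would cover the compact set $L\times Ly$, and $N$ would be meager. So $(e,b)\in R$ for some $b\in Ly$. By invariance, $bL\subset Ly$, and therefore $yL\subset Ly$. Since $y$ is arbitrary, $L$ is normal.
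\end{proof}

\begin{theorem}\label{t:cech}
A \v Cech-complete right topological group satisfying $(B_r)$ and $(M)$ is a topological group.
\end{theorem}
\begin{proof}
By Proposition~\ref{p:L} and Theorem~\ref{t:comp}, $L$ is a compact normal topological subgroup. As in Step~1 of Proposition~\ref{p:ext}, its right action on $G$ is continuous. So the orbit space $K=G/L$ is Tychonoff and the quotient map $\pi$ is open and perfect. Hence $K$ is a \v Cech-complete right topological group \cite[3.9.10]{Eng}. It satisfies $(B_r)$ and $(M)$ by Lemma~\ref{l:perf}.

Let $\pi(a)\in N(K)$, and choose $b$ with $(e,b)\in R_a$. Let $W\ni e$ and $U\ni\pi(b)$ be open in $K$. The set $W\cap\pi(a)^{-1}U$ has nonmeager preimage in $G$, so it is nonmeager. Since $\pi(a)^{-1}U\approx U$, the sets $W$ and $U$ meet. Therefore $\pi(b)=e$, and Proposition~\ref{p:N}(1) gives $a\in Nb\subset L$.

Thus $N(K)$ is trivial, and $K$ is a topological group by Proposition~\ref{p:N}(2). It remains to apply Proposition~\ref{p:ext}.
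\end{proof}

\section{Groups with quasicontinuous operations}\label{s:quasi}

A surjection $f$ is \emph{feebly continuous} if $\Int f^{-1}(U)\ne\es$ for every nonempty open $U$. It is \emph{quasicontinuous} if $f^{-1}(U)\subset\cl{\Int f^{-1}(U)}$ for every open $U$. Quasicontinuous surjections are feebly continuous.

\begin{theorem}\label{t:quasi}
Let $G$ be a \v Cech-complete right topological group. If all left translations are quasicontinuous, or if the inversion is feebly continuous, then $G$ is a topological group.
\end{theorem}
\begin{proof}
Let $h:G\to G$ be a bijection such that $h$ and $h^{-1}$ are feebly continuous, and let $U$ be open. For a nonempty open $V$, the set $h^{-1}(V)$ contains a nonempty open $V'$ that either lies in $U$ or misses $U$. Then $\Int h(V')$ is a nonempty open subset of $V$ that lies in $h(U)$ or misses it. So $h(U)$ has nowhere dense boundary, and it has dense interior if $U$ is dense. Hence $h$ preserves meager sets and sets with the BP.

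Let $i$ be the inversion, so that $\la_a=i\circ\rho_{a^{-1}}\circ i$. In both cases of the theorem, $(B)$ and $(M)$ follow. By Proposition~\ref{p:N}(2), it suffices to show that no $a\ne e$ belongs to $N$.

In the first case, take disjoint open sets $W\ni e$ and $U\ni a$. By quasicontinuity, $aW'\subset U$ for some nonempty open $W'\subset W$, so $a\notin N$. In the second case, $a\in N$ would imply that $\rho_{a^{-1}}=i\circ\la_a\circ i$ fixes every open set modulo meager sets. This fails for a small neighborhood of $e$.
\end{proof}

For the multiplication we need the following theorem of topological dynamics, due to Bronstein, Ellis and Veech; see \cite{Veech,AMWW}. Let a group act minimally on a compact space $X$, and suppose that the union of the minimal subsets of $X\times X$ is dense. If $a$ and $a'$ have the same image in the maximal equicontinuous factor of $X$, then they are \emph{regionally proximal}: there are nets $a_i\to a$, $a_i'\to a'$ and group elements $g_i$ such that $a_ig_i$ and $a_i'g_i$ converge to the same point.

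\begin{theorem}\label{t:mult}
A compact right topological group with quasicontinuous multiplication is a topological group.
\end{theorem}
\begin{proof}
Let $G$ act on itself by right translations, and let $\pi:G\to Y$ be the maximal equicontinuous factor.

Given nonempty open sets $W$ and $U$, quasicontinuity yields nonempty open sets $A$ and $B\subset W$ with $AB\subset U$. For $a\in A$, the closure of the graph of $\la_a$ is invariant, so it contains a minimal set. This minimal set projects onto $G$, so it meets $B\times\cl U$. Hence the theorem just quoted applies.

Let $A$, $B$, $U$ be nonempty open sets with $AB\subset U$. The set $\Omega=\pi^{-1}(\Int\pi(A))$ is nonempty, because finitely many translates of some compact subset of $A$ cover $G$. We claim that $\Omega B\subset\cl U$. If not, quasicontinuity gives nonempty open sets $A'\subset\Omega$ and $B'\subset B$ with $\cl{A'B'}\cap\cl U=\es$. Take $a'\in A'$ and $a\in A$ with $\pi(a)=\pi(a')$, and nets $a_i,a_i',g_i$ as above. Passing to a subnet and multiplying on the right by a fixed element, we may assume that $(g_i)$ converges to a point of $B'$. Then eventually $a_ig_i\in U$ and $a_i'g_i\in A'B'$. These nets cannot have the same limit, and the claim follows.

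By the claim and regularity, every nonempty open subset of $G$ contains a nonempty open set that is a union of fibers of $\pi$.

The topology of $Y$ is generated by its continuous invariant pseudometrics. Let $d$ be the pullback of one of them to $G$, let $x\in G$, and let $U$ be the open $d$-ball of radius $\ep$ about $x$. By quasicontinuity at $(x,e)$, there are nonempty open sets $A\subset U$ and $B$ with $AB\subset U$. We may assume that $B$ is a union of fibers. Fix $a\in A$ and $y\in B$. Then $V=By^{-1}$ is an open neighborhood of $e$ and a union of fibers. For $v\in V$ we have $d(av,a)=d(avy,ay)<2\ep$, so
\begin{equation}\label{eq:d}
d(xv,x)<4\ep\qquad(v\in V).
\end{equation}
If $\pi(h)=\pi(e)$, then \eqref{eq:d} gives $\pi(xh)=\pi(x)$ for all $x$. So $Wh$ meets $W$ for every nonempty open $W$, and $h=e$. Thus $\pi$ is a homeomorphism. Now \eqref{eq:d} says that every $\la_x$ is continuous at $e$, and hence everywhere. Apply (T2).
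\end{proof}

\section{Main results}\label{s:main}

Theorem~\ref{t:cech} and Proposition~\ref{p:M} give the following theorem.

\begin{theorem}\label{t:main}
Let $G$ be a \v Cech-complete right topological group whose left translations are Borel maps or, more generally, which satisfies $(B_r)$. Then $G$ is a topological group in each of the following cases:
\begin{itemize}
\item[\rm(1)] $G$ is Lindel\"of (for example, compact, or locally compact and $\sigma$-compact);
\item[\rm(2)] $G$ is paracompact and has nonmeasurable cardinality;
\item[\rm(3)] the left translations preserve meager sets.
\end{itemize}
\end{theorem}

\v Cech-complete topological groups are paracompact \cite[Section~4.3]{AT}. So we obtain a characterization.

\begin{cor}
A \v Cech-complete right topological group of nonmeasurable cardinality is a topological group if and only if it is paracompact and every left translate of an open set is Borel.
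\end{cor}

\begin{cor}
For a compact right topological group $G$ the following are equivalent:
\begin{itemize}
\item[\rm(1)] $G$ is a topological group;
\item[\rm(2)] all left translations are Borel;
\item[\rm(3)] the inversion is Borel;
\item[\rm(4)] the multiplication is Borel;
\item[\rm(5)] all left translations are quasicontinuous;
\item[\rm(6)] the inversion is feebly continuous;
\item[\rm(7)] the multiplication is quasicontinuous.
\end{itemize}
Conditions {\rm(1)--(6)} are equivalent for all Lindel\"of \v Cech-complete right topological groups.
\end{cor}
\begin{proof}
Condition (1) implies all the others. Condition (4) implies (2), and so does (3), since $ay=(y^{-1}a^{-1})^{-1}$. Apply Theorems~\ref{t:quasi}, \ref{t:mult} and~\ref{t:main}.
\end{proof}

A fragmented real function on a compact space has a dense $G_\delta$-set of points of continuity on every closed subspace, so it has the restricted BP. The left translations of the enveloping semigroup of a tame flow are fragmented \cite{GM}. Hence Theorem~\ref{t:comp} removes admissibility from the Glasner--Megrelishvili theorem.

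\begin{cor}
Let $S$ be a compact right topological semigroup whose left translations are Borel or fragmented, for example the enveloping semigroup of a tame flow. Then every compact subgroup of $S$ is a topological group.
\end{cor}

\section{Examples and questions}

Let $K=\mathbb Z_2^\kappa$ with $\kappa$ infinite. Give $G_K=K\times\mathbb Z_2^K$ the product topology and the multiplication
\[
(k,f)(k',f')=(k+k',\,f(\,\cdot\,+k')+f').
\]
This wreath product is a compact right topological group.

\begin{example}\label{e:one}
Theorem~\ref{t:comp} has no counterpart for a single translation. Let $a=(k,f)\in G_K$, where $f$ has countable support. For $t\in K$, the $t$-th coordinate of $\la_a(k',f')$ equals $f'(t)$ unless $k'$ lies in a countable set. So all coordinates of $\la_a$ are Borel. By the Stone--Weierstrass theorem, $\ph\circ\la_a$ is Borel for every continuous $\ph$. If $k=0$ and $f$ is the indicator of a point, then $\la_a$ is discontinuous, although $\ph\circ\la_a=\ph$ outside a meager set for every continuous $\ph$.
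\end{example}

\begin{example}\label{e:cc}
In Theorem~\ref{t:cech}, \v Cech-completeness cannot be replaced by countable compactness. Let $\kappa>2^\om$, so that countable subsets of $K$ are nowhere dense. Let $G\subset G_K$ be the subgroup of all pairs $(k,f)$ in which $f$ has countable support. It is countably compact and dense in the Cantor cube $G_K$, so its continuous real functions extend to $G_K$. By Example~\ref{e:one}, $G$ satisfies $(B_r)$ and is not a topological group.

The preimage of a nonempty basic clopen set under a left translation agrees with a nonempty clopen set outside the fibers over a countable subset of $K$. So the left translations are feebly continuous, and $(M)$ holds as in the proof of Theorem~\ref{t:quasi}. In particular, \cite[Problem~3(1)]{Rez} has a negative answer for countably compact groups.
\end{example}

Our arguments leave the following questions open.

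\begin{problem}
Can $(B_r)$ be weakened to $(B)$ in Theorem~\ref{t:comp}? In particular, is a compact right topological group with feebly continuous left translations topological \cite[Problem~3(1)]{Rez}?
\end{problem}

\begin{problem}
Does every \v Cech-complete right topological group with Borel left translations satisfy $(M)$?
\end{problem}

\end{document}
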